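\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\gw}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cantor}{2^\gw}
\newcommand{\baire}{\gw^\gw}
\newcommand{\wtree}{\gw^{<\gw}}
\newcommand{\rng}{\mathrm{rng}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\dtwo}{\boldsymbol{\Delta}^1_2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Forcing with Borel and analytic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every Suslin proper forcing is, up to a $\gs$-closed tail, the quotient of $\cP(\gw)$ by an analytic ideal.
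In contrast, we prove a structure theorem for proper quotients by Borel ideals, which implies that they never add
dominating, Sacks, Silver or Miller reals.
\end{abstract}

\section{Introduction}

An ideal $J$ on a countable set gives rise to the poset $Q_J$ of $J$-positive sets ordered by inclusion. Which forcing notions arise in this way?
If $J$ is not required to be definable, all posets of size at most continuum do. To see this, map the algebra generated by an independent family onto a dense
subalgebra of the completion of the poset, and extend the map to $\cP(\gw)$ by Sikorski's theorem. The real problem concerns Borel and analytic ideals.
We show that these two classes behave in opposite ways. The property which separates them is the following.

\begin{definition}
Let $J$ be an ideal on $\gw$ and $a\notin J$. A sequence $\langle c_n:n\in\gw\rangle$ of subsets of $\gw$ is \emph{predense below $a$} if every
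$J$-positive subset of $a$ has $J$-positive intersection with some $c_n$. The set $a$ is \emph{tame} if the sequences predense below it form a Borel subset
of $\cP(\gw)^\gw$. The poset $Q_J$ has \emph{Borel predensity} if the tame sets are dense in it.
\end{definition}

Our main results are these.

\begin{theorem}
\label{boreltheorem}
Let $J$ be a Borel ideal on $\gw$ such that $Q_J$ is proper. Then
\begin{enumerate}
\item $Q_J$ has Borel predensity;
\item $Q_J$ adds no dominating real;
\item if $r$ is any new real in the $Q_J$-extension, then $V[r]$ does not have the Laver property over $V$.
\end{enumerate}
In particular, $Q_J$ adds no Sacks, Silver, Miller, Laver, Mathias or Hechler real.
\end{theorem}

\begin{theorem}
\label{analytictheorem}
Let $P$ be a proper forcing which is either Suslin, or of the form $P_I$ for a $\gs$-ideal $I$ such that the codes for Borel sets in $I$ form a $\dtwo$ set.
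Then there is an analytic ideal $J$ on $\gw$ such that $Q_J$ is forcing equivalent to $P*\dot R$, where $\dot R$ is forced to be $\gs$-closed.
\end{theorem}

Both are theorems of ZFC. The second applies to all six forcings named in the first, so there are analytic quotients which are not forcing equivalent to
any Borel quotient. The tail $\dot R$ cannot be omitted in general, since analytic quotients are never c.c.c.

Borel predensity has further uses, collected in Section~\ref{applications}. We determine exactly which proper bounding forcings $P_I$ have a generic added by a proper Borel quotient.
We show that a Borel quotient which adds no reals is equivalent to a $\gs$-closed poset, and that under CH a Borel quotient which preserves $\aleph_1$ is proper.
In $L$, the last two statements fail for analytic ideals.

The closest earlier work is that of Hru{\v s}{\' a}k and Zapletal \cite{hz}. They proved that if $P_I$ is proper and has the continuous reading of names, then the quotient by the trace of $I$
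is an iteration of $P_I$ and an $\aleph_0$-distributive forcing. They asked whether every proper $P_I$ regularly embeds into a proper $Q_J$
(Question 5.3 in the arXiv version). Sabok \cite{sabok} showed that the continuous reading of names cannot always be arranged by a change of presentation.
Moreover, the trace ideals of forcings such as those of Sacks, Miller or Laver are not analytic. Theorem~\ref{analytictheorem} answers the question
with no assumption on the reading of names, and with an analytic ideal. Related quotients by co-analytic ideals were studied by Stepr{\= a}ns \cite{steprans}
and by Kurili{\' c} and Todor{\v c}evi{\' c} \cite{kt}. Particular Borel quotients were analyzed in \cite{bhh,farah,fs,hz}; see \cite{cgh} for the difficulty of finding
essentially different ones. Campero-Arena, Guzm{\' a}n, Hru{\v s}{\' a}k and Meza-Alc{\' a}ntara \cite{cghm} proved that a proper quotient by an analytic P-ideal is bounding.
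They also proved, from a large cardinal hypothesis, that a Borel quotient adding no reals has a $\gs$-closed dense subset.

We use \cite{jech} for forcing and \cite{kechris} for descriptive set theory. The letter $J$ always denotes a proper ideal containing the finite sets.
For a $\gs$-ideal $I$ on a Polish space, $P_I$ consists of the Borel sets not in $I$, ordered by inclusion. A poset is Suslin if its domain, its ordering and its
incompatibility relation are analytic. The compact subsets of a Polish space carry the Vietoris topology. We use the theorem of Kechris, Louveau and Woodin
\cite{klw} that an analytic $\gs$-ideal of compact subsets of a compact metric space is $G_\delta$.

\section{Borel predensity}
\label{predensity}

Properness enters the proofs only through one of its consequences.

\begin{definition}
A poset has the \emph{covering property} if for every condition $p$ and antichains $A_n$, $n\in\gw$, maximal below $p$, there is $q\leq p$
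compatible with only countably many elements of each $A_n$.
\end{definition}

Proper posets have this property. So do $\aleph_0$-distributive posets, and posets of size $\aleph_1$ which preserve $\aleph_1$.

If $b\subset a$ are $J$-positive, then a sequence is predense below $b$ just in case it becomes predense below $a$ after adding the set $a\setminus b$ to it.
Thus positive subsets of a tame set $a$ are tame, and predensity below $b$ is even a Borel property of the sequence and the set $b\subset a$ jointly.

\begin{example}
If $J$ is Borel and $\cP(\gw)/J$ is $\gs$-closed, then every positive set $a$ is tame. A sequence is predense below $a$ if and only if finitely many of its terms
cover $a$ modulo $J$.
\end{example}

\begin{example}
If $J$ is the density zero ideal, then every positive set $a$ is tame. A sequence $\langle c_n\rangle$ is predense below $a$ if and only if the upper densities
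of the sets $a\setminus\bigcup_{m<n}c_m$ tend to zero.
\end{example}

For the rest of this section, assume that $Q_J$ has both the covering property and Borel predensity.

\begin{claim}
\label{treeclaim}
Let $\dot r$ be a $Q_J$-name for an element of $\baire$. For densely many conditions $a$, the set of trees $T\subset\wtree$ such that $a\Vdash\dot r\notin[T]$ is Borel.
\end{claim}

\begin{proof}
Let $A_n$ be a maximal antichain of conditions deciding $\dot r\restriction n$. Densely many conditions $a$ are tame and compatible with only countably many elements
of each $A_n$. Given such $a$, let $\langle d_i,t_i\rangle$, $i\in\gw$, list the pairs $\langle d,t\rangle$ such that $d\in A_{|t|}$ is compatible with $a$ and forces $t\subset\dot r$.
For a tree $T$ put $c_i=d_i$ if $t_i\notin T$, and $c_i=\emptyset$ otherwise. The sequence $\langle c_i\rangle$ depends continuously on $T$,
and it is predense below $a$ if and only if $a\Vdash\dot r\notin[T]$.
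\end{proof}

\begin{proposition}
\label{dominating}
$Q_J$ adds no dominating real.
\end{proposition}

\begin{proof}
Suppose that $a$ forces $\dot r$ to be dominating. We may assume that $a$ is as in Claim~\ref{treeclaim}. For a tree $S\subset\wtree$ and $k\in\gw$ let
\[T(S,k)=\{t\in\wtree:\exists s\in S\ (|s|=|t|\land\forall i<|t|\ s(i)\leq t(i)+k)\}.\]
This tree depends continuously on $S$. If $S$ is wellfounded, then so is every $T(S,k)$, by K{\" o}nig's lemma. If $S$ has a branch, then $a$ forces that
this branch is pointwise below $\dot r+k$ for some $k$, and so that $\dot r\in\bigcup_k[T(S,k)]$. Thus $S$ is wellfounded if and only if
$a\Vdash\dot r\notin[T(S,k)]$ for all $k$. This makes the set of wellfounded trees Borel, a contradiction.
\end{proof}

\begin{proposition}
\label{laver}
$Q_J$ forces that for every new real $r\in\cantor$, the model $V[r]$ does not have the Laver property over $V$.
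\end{proposition}

\begin{proof}
Let $a\Vdash\dot r\in\cantor\setminus V$, with $a$ as in Claim~\ref{treeclaim}. The compact sets $C\subset\cantor$ such that $a\Vdash\dot r\notin C$ form a Borel $\gs$-ideal
of compact sets, which contains all finite sets. By \cite{klw} it is $G_\delta$. So its complement is an increasing union of compact families $\cL_i$, $i\in\gw$, consisting of
infinite sets. By compactness there are numbers $l_i$ such that every $C\in\cL_i$ meets more than $2^i$ of the basic open sets $[t]$, $t\in 2^{l_i}$.

Suppose that some $b\subset a$ forces $\forall i\ \dot r\restriction l_i\in S(i)$, where $S$ is a ground model function with $|S(i)|\leq 2^i$.
The compact set $C=\{x:\forall i\ x\restriction l_i\in S(i)\}$ belongs to no $\cL_i$. Hence $a\Vdash\dot r\notin C$, a contradiction.
Thus $a$ forces that the function $i\mapsto\dot r\restriction l_i$ witnesses the failure of the Laver property.
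\end{proof}

\begin{example}
Let $J$ be the trace of the $\gs$-ideal of countable subsets of $\cantor$. This ideal is co-analytic. By \cite{hz}, $Q_J$ is proper and adds a Sacks real.
So it does not have Borel predensity.
\end{example}

\section{Proof of Theorem~\ref{boreltheorem}}

The forcings of Sacks, Silver, Miller, Laver and Mathias have the Laver property, and Hechler forcing adds a dominating real.
In view of Propositions~\ref{dominating} and~\ref{laver}, it is enough to prove the following.

\begin{theorem}
\label{tametheorem}
If $J$ is a Borel ideal and $Q_J$ has the covering property, then $Q_J$ has Borel predensity.
\end{theorem}

We will show that a failure of tameness allows us to find Fubini iterates of the ideal of finite sets, of arbitrary countable length, in restrictions of $J$.
A Borel ideal has no room for all of them.

\begin{definition}
If $K_n$ is an ideal on a countable set $D_n$ for each $n\in\gw$, then $\sum_nK_n$ is the ideal of those sets $Z\subset\bigcup_n\{n\}\times D_n$ whose sections $Z_n$ belong to $K_n$ for all but finitely many $n$.
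Let $\cF$ be the smallest class which contains the ideal $\{\emptyset\}$ on a one-point set and is closed under this operation.

A set $a\notin J$ \emph{carries} an ideal $K$ on $D$ if there is a map $\pi:a\to D$ such that $\pi^{-1}Z\in J$ for all $Z\in K$. In other words, $K$ is Kat{\v e}tov below $J\restriction a$.
\end{definition}

The first claim is well known. It goes back to Kat{\v e}tov \cite{katetov}; see Debs and Saint Raymond \cite{dsr} for sharp versions.

\begin{claim}
\label{rankclaim}
Some ideal in $\cF$ is carried by no $J$-positive set.
\end{claim}

\begin{proof}
Consider the sets $B\subset\cantor$ for which there are an ideal $K\in\cF$ on a set $D$ and a continuous map $f:\cantor\to\cP(D)$ such that $f(x)\in K$ for $x\notin B$
and $D\setminus f(x)\in K$ for $x\in B$. Clopen sets have this property, and the sum operation shows that it is preserved under pointwise limits of sequences.
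So all Borel sets have it. If $a\notin J$ carries $K$ by a map $\pi$, then $x\notin B\leftrightarrow\pi^{-1}f(x)\in J$. This is impossible
if $B$ is chosen of higher Borel rank than $J$.
\end{proof}

\begin{claim}
\label{groupclaim}
For every ideal $K\in\cF$ on a set $D$ there are a Polish group $G$ and a continuous homomorphism $\phi:G\to\langle\cP(D),\triangle\rangle$ whose range is an inclusion-cofinal subset of $K$.
\end{claim}

\begin{proof}
For the ideal $\{\emptyset\}$ take the trivial group. If $G_n,\phi_n$ work for $K_n$, let $G=[\gw]^{<\aleph_0}\times\prod_nG_n$, where the first factor is discrete, with the operation $\triangle$.
Let the $n$-th section of $\phi(s,g)$ be $\phi_n(g_n)$ if $n\notin s$, and $D_n\setminus\phi_n(g_n)$ if $n\in s$. This is a continuous homomorphism into $\sum_nK_n$.
Given $Z\in\sum_nK_n$, let $s=\{n:Z_n\notin K_n\}$. Let $g_n$ be the identity for $n\in s$, and choose $g_n$ with $Z_n\subset\phi_n(g_n)$ for $n\notin s$. Then $Z\subset\phi(s,g)$.
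\end{proof}

The next claim is the main point.

\begin{claim}
\label{stepclaim}
Suppose that $a\notin J$ carries each of the ideals $K_n\in\cF$, $n\in\gw$. Then either $a$ is tame, or some $J$-positive subset of $a$ carries $\sum_nK_n$.
\end{claim}

\begin{proof}
Fix witnessing maps $\pi_n:a\to D_n$. For $c\in\cP(\gw)^\gw$ write $c_n^*=(a\cap c_n)\setminus\bigcup_{m<n}c_m$. Let $X$ be the set of all $c$ such that $a\setminus\bigcup_nc_n\in J$ and
\begin{equation}
\label{star}
\bigcup_n(c_n^*\cap\pi_n^{-1}Z_n)\in J\quad\text{whenever }Z_n\in K_n\text{ for all }n.
\end{equation}

We first show that $X$ is Borel. Let $G_n,\phi_n$ be given by Claim~\ref{groupclaim}, and let
\[H_c=\Bigl\{g\in\prod_nG_n:\bigcup_n(c_n^*\cap\pi_n^{-1}\phi_n(g_n))\in J\Bigr\}.\]
Since the sets $c_n^*$ are pairwise disjoint, $H_c$ is the preimage of $J$ under a homomorphism into $\langle\cP(a),\triangle\rangle$, and so it is a subgroup.
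By cofinality, (\ref{star}) says that $H_c$ is the whole group. A subgroup of a Polish group is the whole group if and only if it is comeager.
The relation $g\in H_c$ is Borel, and category quantifiers preserve Borelness \cite[16.1]{kechris}. Thus $X$ is Borel.

Every sequence $c$ predense below $a$ belongs to $X$. Indeed, the set $a\setminus\bigcup_nc_n$ and the union in (\ref{star}) are subsets of $a$ which meet each $c_n$ in a set in $J$, so they belong to $J$.

If $a$ is not tame, there must therefore be a sequence $c\in X$ which is not predense below $a$. Let $b\subset a$ be a positive set such that $b\cap c_n\in J$ for all $n$.
Removing a set in $J$, we may assume that $b\subset\bigcup_nc_n^*$. Put $\pi(m)=\langle n,\pi_n(m)\rangle$ for $m\in b\cap c_n^*$.
If $Z_n\in K_n$ for all $n\geq k$, then
\[\pi^{-1}Z\subset\bigcup_{n<k}(b\cap c_n)\cup\bigcup_{n\geq k}(c_n^*\cap\pi_n^{-1}Z_n),\]
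and this set is in $J$ by (\ref{star}). So $b$ carries $\sum_nK_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tametheorem}]
Suppose that $a_0\notin J$ has no tame subset. We show by induction on $K\in\cF$ that the sets carrying $K$ are dense below $a_0$. This contradicts Claim~\ref{rankclaim}.

Every positive set carries $\{\emptyset\}$. Suppose that the statement holds for each $K_n$, and let $a_1\subset a_0$ be positive. Choose antichains $A_n$, maximal below $a_1$, consisting of sets which carry $K_n$.
Find a positive set $a\subset a_1$ compatible with only countably many elements of each $A_n$.

The set $a$ carries every $K_n$. To see this, fix $n$, let $d_0,d_1,\dots$ be the distinct elements of $A_n$ compatible with $a$, and let $\rho_i:d_i\to D_n$ be witnessing maps.
For $m\in a$ let $\pi(m)=\rho_i(m)$ for the least $i$ with $m\in d_i$, and let $\pi(m)$ be arbitrary if there is no such $i$. If $Z\in K_n$, then
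$d_i\cap\pi^{-1}Z\subset\bigcup_{j\leq i}\rho_j^{-1}Z\in J$ for every $i$. The sets $d_i$ are predense below $a$, so $\pi^{-1}Z\in J$.

Since $a$ is not tame, Claim~\ref{stepclaim} gives a positive subset of $a$ which carries $\sum_nK_n$.
\end{proof}

\section{Proof of Theorem~\ref{analytictheorem}}

By a \emph{term} we mean a Boolean expression in finitely many of the variables $g_r$, $r\in\cantor$. The terms form a standard Borel space.

\begin{definition}
A Boolean algebra $\BB$ is $\dtwo$ if it has a generating family $\{g_r:r\in\cantor\}$ for which the set of terms with value $0$ is $\dtwo$.
\end{definition}

If $P$ is a Suslin poset, then the subalgebra of its completion generated by $P$ is $\dtwo$. Here we put $g_r=r$ for $r\in P$ and $g_r=0$ otherwise.
A conjunction $\bigwedge_ig_{r_i}\land\bigwedge_j\lnot g_{s_j}$ is nonzero if and only if some condition is below all $r_i$ and incompatible with all those $s_j$ which belong to $P$,
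and this is a Boolean combination of analytic statements. For a $\gs$-ideal $I$ as in Theorem~\ref{analytictheorem}, the algebra of Borel sets modulo $I$ is $\dtwo$, with generators indexed by Borel codes.
So it suffices to prove the following.

\begin{theorem}
\label{generaltheorem}
Let $\BB$ be a $\dtwo$ Boolean algebra with the covering property. There is an analytic ideal $J$ on a countable set such that $Q_J$ is forcing equivalent to $\BB*\dot R$, where $\dot R$ is forced to be $\gs$-closed.
\end{theorem}

The iteration will come from a special case of the usual factorization along a projection of posets.

\begin{fact}
\label{projectionfact}
Let $D$ be a countable set and let $h$ map $\cP(D)$ into the completion of $\BB$, preserving finite joins, with $h(\emptyset)=0$ and $h(D)=1$.
Suppose that whenever $0\neq p\leq h(x)$, there is $y\subset x$ with $0\neq h(y)\leq p$. Let $J=\{x:h(x)=0\}$.
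Then $Q_J$ is forcing equivalent to $\BB*\dot R$, where $\dot R$ consists of the nonzero elements of the algebra $\cP(D)\cap V$ modulo the ideal $\{x:h(x)\notin\dot G\}$, and $\dot G$ names the generic filter on the completion.
\end{fact}

The difficulty lies in making $J$ analytic. A set will be positive if some real witnesses this, which is the wrong kind of quantifier. We will arrange that a set can depend on only countably many witnesses
in an essential way, and that the inessential witnesses can be eliminated. The first two claims provide the combinatorics for this, and do not involve $\BB$.

Call the elements of $\cantor$ \emph{letters}. The symbols $E$ and $Y$ stand for finite sets of letters. Let $\Omega=(\cantor)^\gw$ with its compact product topology.
For a finite sequence $s$ of letters let $\Omega_s$ be the closed set of points of $\Omega$ which extend $s$.

\begin{definition}
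A closed set $C\subset\Omega$ is \emph{$E$-large} if for every $Y$ disjoint from $E$ there is a finite sequence $s$ such that $\rng(s)\cap Y=\emptyset$ and $\Omega_s\subset C$.
\end{definition}

This property is preserved when $C$ or $E$ increases.

\begin{claim}
\label{largeclaim}
\begin{enumerate}
\item If the union of two closed sets is $E$-large, then one of them is.
\item The relation ``$C$ is $E$-large'' is Borel.
\item For each $C$ there are only countably many inclusion-minimal sets $E$ such that $C$ is $E$-large.
\item If $C$ is $E$-large and $e$ is a letter, then $C$ has a closed subset which is $(E\cup\{e\})$-large, and is not $E'$-large for any $E'$ with $e\notin E'$.
\end{enumerate}
\end{claim}

\begin{proof}
For (1), suppose that $Y_0,Y_1$ witness that $C_0,C_1$ are not $E$-large. Find $s$ avoiding $Y_0\cup Y_1$ with $\Omega_s\subset C_0\cup C_1$. One of the two closed sets contains a nonempty relatively open subset of $\Omega_s$.
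As $\cantor$ has no isolated points, it contains $\Omega_t$ for some $t\supset s$ avoiding $Y_0\cup Y_1$. This is a contradiction.

For (2), note that $C$ fails to be $E$-large if and only if for some $m$, there is a set of at most $m$ letters outside $E$ which meets $\rng(s)$ whenever $\Omega_s\subset C$. The sets of at most $m$ letters outside $E$ form a compact space under
pointwise convergence of characteristic functions, and meeting $\rng(s)$ is a closed condition. Thus $C$ is $E$-large if and only if for every $m$ there are $s_0,\dots,s_l$ such that $\Omega_{s_i}\subset C$ for all $i$, and no set of at most $m$ letters outside $E$ meets every $\rng(s_i)$.
Fix $m$, $l$ and the lengths of the sequences, and view $E$ as a tuple of a fixed length. The requirement on $C,E,s_0,\dots,s_l$ is then the conjunction of a closed condition and a Boolean combination of equalities between letters.
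It defines a $\gs$-compact set, whose projection is $\gs$-compact. This proves (2).

If (3) failed, there would be an infinite $\Delta$-system of minimal sets $E_i$, with root $E$. Every $Y$ disjoint from $E$ is disjoint from some $E_i$. So $C$ is $E$-large, contradicting minimality.

For (4), choose by induction sequences $s_j$ of length at least $j$ such that $\Omega_{s_j}\subset C$ and the sets $\rng(s_j)\setminus E$ are pairwise disjoint. Passing to a subsequence, we may assume that the sets $\Omega_{s_j}$ converge
to a single point $\xi\in C$. The set $C'=\{\xi\}\cup\bigcup_j\Omega_{s_j^\smallfrown e}$ is closed and $(E\cup\{e\})$-large. Every point of $C'$ other than $\xi$ has $e$ among its coordinates.
Hence $\Omega_t\subset C'$ implies $e\in\rng(t)$, and $Y=\{e\}$ shows that $C'$ is not $E'$-large when $e\notin E'$.
\end{proof}

Fix a countable dense set $D_0\subset\Omega$ and let $D=\gw\times D_0$. This will be the domain of $J$. For $x\subset D$ let $C_n(x)$ be the set of accumulation points of the $n$-th section of $x$, and put
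\[N_E=\{x\subset D:C_n(x)\text{ is $E$-large for only finitely many }n\}.\]
By Claim~\ref{largeclaim}, each $N_E$ is a proper ideal containing the finite sets, and the relation $x\in N_E$ is Borel. If $E\subset E'$ then $N_{E'}\subset N_E$.
Call a letter $e$ \emph{essential} for $x$ if $x\in N_E\setminus N_{E\cup\{e\}}$ for some $E$.

\begin{claim}
\label{letterclaim}
\begin{enumerate}
\item Only countably many letters are essential for any given $x\subset D$.
\item Let $x_k\subset D$ and let $e_k$ be distinct letters, for $k\in\gw$. There are sets $y_k\subset x_k$ such that for all $W\subset\gw$ and all $E$,
\[\bigcup_{k\in W}y_k\notin N_E\ \leftrightarrow\ \exists k\in W\ (e_k\in E\land x_k\notin N_E).\]
\end{enumerate}
\end{claim}

\begin{proof}
Let $\Lambda(x)$ be the union, over all $n$, of the minimal sets $E$ for which $C_n(x)$ is $E$-large. This is a countable set, and $x\in N_E\leftrightarrow x\in N_{E\cap\Lambda(x)}$. This gives (1).

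For (2), there are countably many pairs $\langle k,E\rangle$ such that $E\subset\Lambda(x_k)$ and $x_k\notin N_E$. Assign to them pairwise disjoint infinite sets $M(k,E)\subset\{n:C_n(x_k)$ is $E$-large$\}$.
For $n\in M(k,E)$ apply Claim~\ref{largeclaim}(4) to $C_n(x_k)$, $E$ and $e_k$, obtaining a closed set $C\subset C_n(x_k)$. Let the $n$-th section of $y_k$ be a subset of the $n$-th section of $x_k$ whose set of accumulation points is exactly $C$.
To find one, list a countable dense subset of $C$ with infinite repetitions, and pick distinct points of the section, the $i$-th within $2^{-i}$ of the $i$-th point of the list. All other sections of $y_k$ are empty.

If $e_k\in E$ and $x_k\notin N_E$, then $C_n(y_k)$ is $E$-large for all $n\in M(k,E\cap\Lambda(x_k))$. This gives the right-to-left implication. Conversely, each section of $\bigcup_{k\in W}y_k$ comes from a single $y_k$,
and $C_n(y_k)$ can be $E$-large only if $e_k\in E$. There are only finitely many such $k$. So if the union is not in $N_E$, then $y_k\notin N_E$ for one of these $k\in W$, and hence $x_k\notin N_E$.
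\end{proof}

Now we introduce the witnesses. The \emph{diagram} of a sequence $\vec\tau=\langle\tau_i:i\in\gw\rangle$ of terms is the set of Boolean combinations of the $\tau_i$ which have value $0$ in $\BB$, coded as a subset of $\gw$.
The statement ``$d$ is the diagram of $\vec\tau$'' is $\boldsymbol{\Sigma}^1_2$. Write it as $\exists v\in\cantor\ \theta(\vec\tau,d,v)$ with $\theta$ co-analytic.
Fix a point $o\in\cantor$, and use a Borel bijection to view each $z\in\cantor\setminus\{o\}$ as a tuple $\langle\vec\tau,d,v,\langle z_k:k\in\gw\rangle\rangle$ with $z_k\in\cantor$.
Call the $z_k$ the \emph{children} of $z$. The point $o$ has no children. The \emph{descendants} of $z$ are $z$ itself, its children, their children, and so on.

\begin{definition}
The set of \emph{labels} is the smallest set which contains $o$, and contains $z=\langle\vec\tau,d,v,\langle z_k\rangle\rangle$ whenever $\theta(\vec\tau,d,v)$ holds, all $z_k$ are labels, and all terms listed by the children $z_k\neq o$ occur among the $\tau_i$ with $i\geq 1$.
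For such $z$, let $q_z\in\BB$ be the value of $\tau_0$, and let $\BB_z$ be the subalgebra generated by the values of the $\tau_i$ with $i\geq 1$.
\end{definition}

The set of labels is co-analytic, since $z$ is a label just in case its tree of descendants is wellfounded and a co-analytic condition holds at every node. Given $q\in\BB$ and any sequence of labels, there is a label $z$ with these children and with $q_z=q$.
If $z\neq o$ is a proper descendant of a label $w$, then $q_z\in\BB_w$ and $\BB_z\subset\BB_w$. Fix a Borel injection $\langle z,k\rangle\mapsto e(z,k)$ of $\cantor\times\gw$ into the letters.

Identify $\BB$ with the algebra of clopen subsets of its Stone space $S$. By recursion on the label $z$ we define closed sets $F(x,z,E)\subset S$ for all $x\subset D$ and all $E$.
Let $F(x,o,E)=\emptyset$ if $x\in N_E$, and $F(x,o,E)=S$ otherwise. For $z\neq o$ put
\[L(x,z,E)=\bigcap\{u\in\BB_z:\forall^\infty k\ F(x,z_k,E\cup\{e(z,k)\})\subset u\},\]
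where $\forall^\infty$ means ``for all but finitely many''. Give the set $q_z$ the topology with basis $\{u\cap q_z:u\in\BB_z\}$, in which $L(x,z,E)\cap q_z$ is closed.
Let $F(x,z,E)$ be the closure of the interior of $L(x,z,E)\cap q_z$ in this topology.

Thus $F(x,z,E)\subset L(x,z,E)\cap q_z$, and if $F(x,z,E)$ is nonempty then it contains a nonzero element of $\BB$. By induction on $z$, the set $F(x,z,E)$ is empty for finite $x$, and
\[F(x\cup y,z,E)=F(x,z,E)\cup F(y,z,E).\]
For the induction step, the filter defining $L(x\cup y,z,E)$ is the intersection of the filters for $x$ and $y$, so $L(x\cup y,z,E)=L(x,z,E)\cup L(y,z,E)$. Moreover, in any space the closure of the interior preserves finite unions of closed sets.

\begin{definition}
For $x\subset D$ let $h(x)$ be the join, in the completion of $\BB$, of all $p\in\BB$ such that $p\subset F(x,z,\emptyset)$ for some label $z$. Let
\[J=\{x:h(x)=0\}=\{x:F(x,z,\emptyset)=\emptyset\text{ for all labels }z\}.\]
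\end{definition}

The label $o$ shows that $h(D)=1$. The map $h$ preserves finite joins, because a nonempty clopen set covered by two closed sets has a nonempty clopen subset contained in one of them. So $J$ is a proper ideal containing the finite sets.

\begin{claim}
The ideal $J$ is analytic.
\end{claim}

\begin{proof}
We first check that the relation ``$z$ is a label and $F(x,z,\emptyset)\neq\emptyset$'' is co-analytic. For $z=o$ it is Borel. Let $z\neq o$ be a label, and let $\mathbb A$ be the countable algebra generated by $\BB_z$ and $q_z$. Its diagram is a part of $z$.
A node $t\in\wtree$ of the tree of descendants of $z$ determines a label $z_t$ and a set $E_t$, where $E_\emptyset=\emptyset$ and $E_{t^\smallfrown k}=E_t\cup\{e(z_t,k)\}$.
Let $\Phi_t=\{u\in\mathbb A:F(x,z_t,E_t)\subset u\}$, coded as a subset of $\gw$. At a terminal node, $\Phi_t$ is determined by whether $x\in N_{E_t}$. At any other node, with $w=z_t$, form the sets
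\begin{align*}
\Psi&=\{u\in\BB_w:\forall^\infty k\ u\in\Phi_{t^\smallfrown k}\},\\
\Gamma&=\{p\in\BB_w:\forall u\in\Psi\ \ p\cap q_w\subset u\},\\
\Psi'&=\{u\in\BB_w:\forall p\in\Gamma\ \ p\cap q_w\subset u\}.
\end{align*}
Then $F(x,w,E_t)=q_w\cap\bigcap\Psi'$, so by compactness $\Phi_t$ consists of the elements of $\mathbb A$ which contain $q_w\cap u$ for some $u\in\Psi'$.
These rules are a Borel condition on $x$, $z$ and $\langle\Phi_t\rangle$, and they have exactly one solution when $z$ is a label.
Our relation says that $z$ is a label and every solution has $0\notin\Phi_\emptyset$. This is co-analytic.

Now let $x\notin J$, and let $z$ be a label of least rank with $F(x,z,\emptyset)\neq\emptyset$. We claim that either $z=o$ or some letter $e(z,k)$ is essential for $x$.
If a letter $e$ is not essential for $x$, then induction on $w$ gives $F(x,w,E\cup\{e\})=F(x,w,E)$ for all labels $w$ and all $E$. So if the claim failed, we would have
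$F(x,z_k,\{e(z,k)\})=F(x,z_k,\emptyset)=\emptyset$ for all $k$, and $F(x,z,\emptyset)$ would be empty.

The set of pairs $\langle x,z\rangle$ such that $z=o$ or some $e(z,k)$ is essential for $x$ is analytic. It has countable vertical sections by Claim~\ref{letterclaim}(1). By a theorem of Lusin, such a set is covered by the graphs of countably many Borel functions $f_n$;
see \cite[35.13, 18.10]{kechris}. Thus $x\notin J$ if and only if for some $n$, $f_n(x)$ is a label and $F(x,f_n(x),\emptyset)\neq\emptyset$. So the complement of $J$ is co-analytic.
\end{proof}

All conditions that we need are produced by the next claim.

\begin{claim}
\label{gluingclaim}
Let $z\neq o$ be a label and let $x_k\subset D$ for $k\in\gw$. Let $y_k\subset x_k$ be given by Claim~\ref{letterclaim}(2) for the letters $e_k=e(z,k)$. Let $W\subset\gw$ and $y=\bigcup_{k\in W}y_k$.
\begin{enumerate}
\item $F(x_k,z_k,\emptyset)\subset F(y,z_k,\{e_k\})$ for all $k\in W$.
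\item Suppose that $u\in\BB_z$, and that for all but finitely many $k\in W$ the inclusion $F(x_k,z_k,E)\subset u$ holds for every $E$. Then $h(y)\leq q_z\cap u$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $k\in W$. If $x_k\notin N_E$, then $x_k\notin N_{E\cup\{e_k\}}$, and so $y\notin N_{E\cup\{e_k\}}$. By induction on $w$ it follows that $F(x_k,w,E)\subset F(y,w,E\cup\{e_k\})$ for all labels $w$ and all $E$. This gives (1).

For (2), call $E$ \emph{clean} if it contains none of the letters $e_k$. First let $w$ be a label which does not have $z$ as a descendant. The recursion below $w$ never adds any of the letters $e_k$.
So Claim~\ref{letterclaim}(2) and induction on $w$ show that for every clean $E$,
\begin{itemize}
\item $F(y,w,E)=\emptyset$;
\item $F(y,w,E\cup\{e_k\})$ equals $F(x_k,w,E\cup\{e_k\})$ if $k\in W$, and is empty if $k\notin W$.
\end{itemize}

We now prove by induction on an arbitrary label $w$ that $F(y,w,E)\subset q_z\cap u$ for every clean $E$. If $z$ is not a descendant of $w$, use the first item.
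If $w=z$, the second item applies to the children $z_k$, and shows that $F(y,z_k,E\cup\{e_k\})\subset u$ for all but finitely many $k$. So $L(y,z,E)\subset u$ and $F(y,z,E)\subset q_z\cap u$.
Finally, let $z$ be a proper descendant of $w$. The sets $E\cup\{e(w,k)\}$ are clean, so $F(y,w_k,E\cup\{e(w,k)\})\subset q_z\cap u$ for all $k$ by the induction hypothesis.
Since $q_z\cap u\in\BB_w$, we get $L(y,w,E)\subset q_z\cap u$. This completes the induction, and the case $E=\emptyset$ gives (2).
\end{proof}

\begin{claim}
\label{projectionclaim}
If $0\neq p\leq h(x)$, then there are a nonzero $q\in\BB$ below $p$, a set $y\subset x$ and a label $z\neq o$ such that $q=q_z=F(x,z,\emptyset)=h(y)$.
\end{claim}

\begin{proof}
Find a nonzero $q\in\BB$ below $p$ and a label $w$ with $q\subset F(x,w,\emptyset)$. Let $z$ be a label with $q_z=q$, all of whose children are equal to $w$. Apply Claim~\ref{gluingclaim} with $x_k=x$ and $W=\gw$.
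By (1), $q\subset L(y,z,\emptyset)$. Thus $F(y,z,\emptyset)=q$, and so $F(x,z,\emptyset)=q$ and $h(y)\geq q$. By (2) with $u=S$, $h(y)\leq q$.
\end{proof}

So Fact~\ref{projectionfact} applies to $h$, and the following claim finishes the proof of Theorem~\ref{generaltheorem}.

\begin{claim}
The poset $\dot R$ is forced to be $\gs$-closed.
\end{claim}

\begin{proof}
Let $p\in\BB$ force that the ground model sets $\dot x_n$, $n\in\gw$, represent a decreasing sequence in $\dot R$. Taking finite intersections, we may assume that they are forced to decrease under inclusion.
If a condition $r\leq p$ forces $\dot x_n=\check x$, then $r\leq h(x)$. So by Claim~\ref{projectionclaim} there are antichains $A_n\subset\BB$, maximal below $p$, such that $A_{n+1}$ refines $A_n$,
and for every $r\in A_n$ there are a set $x\subset D$ and a label $w\neq o$ with
\[r\Vdash\dot x_n=\check x\quad\text{and}\quad q_w=F(x,w,\emptyset)=r.\]
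By the covering property, some nonzero $q\leq p$ in $\BB$ is compatible with only countably many elements of each $A_n$. List without repetition, as $\langle n_k,r_k\rangle$ for $k\in\gw$, the pairs $\langle n,r\rangle$ with $r\in A_n$ compatible with $q$.
Let $x_k$ and $z_k$ be the set and the label attached to $\langle n_k,r_k\rangle$. Let $z$ be a label with children $z_k$ and $q_z=q$. Note that every $r_k$ belongs to $\BB_z$.
Let $y_k\subset x_k$ be as in Claim~\ref{gluingclaim}, and let $y=\bigcup_ky_k$. We show that $q$ forces $y$ to be a lower bound of the sequence.

First, $r_k\subset F(y,z_k,\{e(z,k)\})$ by Claim~\ref{gluingclaim}(1). If $u\in\BB_z$ contains $r_k$ for all but finitely many $k$, then for some $n$ it contains all elements of $A_n$ compatible with $q$, and so it contains $q$.
Thus $q\subset L(y,z,\emptyset)$ and $F(y,z,\emptyset)=q$. So $q\leq h(y)$, and $q$ forces that $y$ represents a condition in $\dot R$.

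Next fix $j$, and let $W=\{k:x_k\not\subset x_j\}$. If $n_k\geq n_j$ and $r_k$ meets $r_j$, then $r_k\leq r_j$, and so $k\notin W$. For each $n<n_j$ only one element of $A_n$ meets $r_j$. Hence for all but finitely many $k\in W$ and for every $E$,
\[F(x_k,z_k,E)\subset q_{z_k}=r_k\subset S\setminus r_j.\]
By Claim~\ref{gluingclaim}(2), $h(\bigcup_{k\in W}y_k)$ is incompatible with $r_j$. Since $y\setminus x_j\subset\bigcup_{k\in W}y_k$, the condition $q\cap r_j$ forces $y\leq\dot x_{n_j}$ in $\dot R$.
For every $n$ the conditions $r_j$ with $n_j=n$ are predense below $q$. So $q$ forces $y\leq\dot x_n$ for all $n$.
\end{proof}

\section{The structure of Borel quotients}
\label{applications}

For bounding forcings, the obstruction found in Section~\ref{predensity} is the only one. Recall that if $P_I$ is proper and bounding, then compact sets are dense in it and it has the continuous reading of names \cite[Theorem 3.3.2]{z:book}.
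The ideal used in the next proof is of the kind studied in \cite{fs,sz}.

\begin{theorem}
Let $I$ be a $\gs$-ideal on $\cantor$ such that $P_I$ is proper and bounding. The following are equivalent:
\begin{enumerate}
\item for some Borel ideal $J$ such that $Q_J$ is proper, some condition in $Q_J$ forces that there is a $P_I$-generic real over $V$;
\item there is a compact set $C\notin I$ whose compact subsets in $I$ form a $G_\delta$ family;
\item there are a compact set $C\notin I$ and a Borel ideal $J$ such that $Q_J$ is forcing equivalent to the iteration of $P_I\restriction C$ and a $\gs$-closed forcing.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\to$(2). Let $a$ force $\dot r$ to be $P_I$-generic. By Theorem~\ref{tametheorem} we may assume that $a$ is as in Claim~\ref{treeclaim}. The set $\{B\in P_I:a\Vdash\dot r\notin B\}$ is not dense in $P_I$, so some compact $C\notin I$ has no subset in it.
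Then a compact set $C'\subset C$ belongs to $I$ if and only if $a\Vdash\dot r\notin C'$. These sets form a Borel $\gs$-ideal of compact sets, which is $G_\delta$ by \cite{klw}.

(2)$\to$(3). Let $T$ be the tree of initial segments of points of $C$. For $x\subset T$ let $\Lim(x)$ be the compact set of reals all of whose initial segments have extensions in $x$. The map $\Lim$ is Borel and preserves finite unions,
so $J=\{x\subset T:\Lim(x)\in I\}$ is a Borel ideal. If $C'\subset\Lim(x)$ is compact and $y$ consists of one extension in $x$ for each node of the tree of $C'$, then $\Lim(y)=C'$.
Since compact sets are dense in $P_I$, Fact~\ref{projectionfact} applies to the map sending $x$ to the class of $\Lim(x)$.

To see that the tail is $\gs$-closed, let a condition force that $\langle\dot x_n\rangle$ is an inclusion-decreasing sequence of conditions in it. By properness, it has an extension allowing only countably many values for each $\dot x_n$.
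By the continuous reading of names, there are a stronger compact condition $C'$ and numbers $l_0<l_1<\cdots$ such that whenever $t\in 2^{l_n}$ and $C'\cap[t]\neq\emptyset$, the set $C'\cap[t]$ is $I$-positive and decides $\dot x_n$ to be some set $x_t$.
For each such $t$, the set $\Lim(x_t)$ meets $[t]$, so we can pick an extension of $t$ in $x_t$. Let $y$ be the set of the nodes picked. Then $\Lim(y)=C'$. For each such $t$, all but finitely many nodes of $y$ extending $t$ lie in $x_t$, so $\Lim(y\setminus x_t)\cap[t]=\emptyset$.
Thus $C'$ forces $y$ to be a lower bound of the sequence.

(3)$\to$(1). The iteration is proper and adds a $P_I$-generic real.
\end{proof}

Borel predensity also makes the natural games on $Q_J$ Borel. By Martin's theorem, Borel games are determined even when the moves come from an arbitrary discrete set \cite[20.5]{kechris}.
The first application removes the large cardinal hypothesis from the theorem of \cite{cghm} quoted in the introduction, up to forcing equivalence.

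\begin{theorem}
\label{closedtheorem}
Let $J$ be a Borel ideal. Then $Q_J$ adds no reals if and only if it is forcing equivalent to a $\gs$-closed poset.
\end{theorem}

\begin{proof}
Suppose that $Q_J$ adds no reals. A countable sequence of conditions is coded by a real, so $Q_J$ is $\aleph_0$-distributive. By Theorem~\ref{tametheorem} it has Borel predensity.

Consider the game in which two players alternately choose positive sets $b_0\supset b_1\supset\cdots$, and Player II wins if some positive set is contained modulo $J$ in every $b_n$.
When the game is played below a tame set $a$, Player II wins exactly if $\langle a\setminus b_n:n\in\gw\rangle$ is not predense below $a$. So this game is Borel, and determined.
By a theorem of Jech \cite{jech:games}, Player I has no winning strategy on an $\aleph_0$-distributive algebra. Thus Player II has a winning strategy below every tame set. She then has one in the whole game, since her first move can be tame.
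Finally, a complete Boolean algebra which has a dense subset of size continuum, and on which Player II has a winning strategy, has a $\gs$-closed dense subset. This is due to Vojt{\' a}{\v s} \cite{vojtas} and Veli{\v c}kovi{\' c} \cite{velickovic}; see also the introduction of \cite{js}.
The converse implication is clear.
\end{proof}

\begin{theorem}
\label{chtheorem}
Assume CH and let $J$ be a Borel ideal. Then $Q_J$ is proper if and only if it preserves $\aleph_1$.
\end{theorem}

\begin{proof}
Suppose that $Q_J$ preserves $\aleph_1$. It has size $\aleph_1$, so it has the covering property and hence Borel predensity. Let $a$ be tame and consider the following game. In round $n$, Player I plays a maximal antichain $A_n\subset Q_J$.
Player II answers with a condition $d_n$, and decides whether $n$ belongs to a set $b$. She wins if $b$ is a positive subset of $a$, and for every $k$ the set $A_k\cap\{d_n:n\in\gw\}$ is predense below $b$. As $a$ is tame, the game is Borel.

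Let $\gs$ be a strategy for Player I. Take a continuous $\in$-chain $\langle M_\alpha:\alpha\in\gw_1\rangle$ of countable elementary submodels of a large structure, containing $J$, $a$ and $\gs$. By CH its union includes $Q_J$.
Since $\aleph_1$ is preserved, it is forced that for some $\alpha$ the generic filter meets every maximal antichain of $M_\alpha$ inside $M_\alpha$. So some $M_\alpha$ has a master condition $b\subset a$.
Player II defeats $\gs$ by enumerating $Q_J\cap M_\alpha$ and producing $b$, because all moves of $\gs$ then lie in $M_\alpha$.

By determinacy, Player II has a winning strategy for every tame $a$. Now let $M$ be any countable elementary submodel containing $J$, and let $a_0\in Q_J\cap M$. Choose in $M$ a tame set $a\subset a_0$ and a winning strategy for it.
If Player I lists all maximal antichains in $M$, then all answers $d_n$ lie in $M$, and the resulting set $b\subset a_0$ is an $M$-master condition. So $Q_J$ is proper. The converse holds for every poset.
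\end{proof}

\begin{example}
If $V=L$, then there is an analytic ideal $J$ such that $Q_J$ adds no reals and is not proper. Thus Theorems~\ref{closedtheorem} and~\ref{chtheorem} cannot be extended to analytic ideals in ZFC.
\end{example}

\begin{proof}
Let $\langle X_\alpha:\alpha\in\gw_1\rangle$ be the canonical $\diamondsuit$-sequence. The set $X=\{\alpha:0\in X_\alpha\}$ is stationary and co-stationary. It is $\Delta_1$ over the hereditarily countable sets, and so $\dtwo$ in the codes.
Let $P$ be the poset of closed bounded subsets of $X$ ordered by end-extension. It is $\aleph_0$-distributive and destroys the stationarity of $\gw_1\setminus X$.
A conjunction $\bigwedge_ip_i\land\bigwedge_j\lnot q_j$ of conditions and their complements is nonzero if and only if the $p_i$ are comparable and their union extends no $q_j$.
So $P$ generates a $\dtwo$ algebra. Apply Theorem~\ref{generaltheorem} to it.
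\end{proof}

\section{Open questions}

We have not characterized the forcings added by proper Borel quotients beyond the bounding case. The first two questions concern what is missing.

\begin{question}
Suppose that $J$ is Borel, and $Q_J$ is proper and adds an unbounded real. Must it add a Cohen real?
\end{question}

\begin{question}
Let $P$ be a Suslin c.c.c. forcing whose maximal antichains, viewed as sequences, form a Borel set. Does $P$ regularly embed into a proper Borel quotient?
\end{question}

\begin{question}
Can CH be removed from Theorem~\ref{chtheorem}?
\end{question}

The ideals of Theorem~\ref{analytictheorem} are not obtained as traces, and our results leave open the following conjecture from \cite{hz}.

\begin{question}
Suppose that $P_I$ is proper with the continuous reading of names, and that the trace of $I$ is analytic. Is the trace Borel?
\end{question}

\end{document}
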